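\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theorembodyfont{\rmfamily}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{\bf A Short Proof of the Quantization of Horizontal Half-Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Da Lio, Laurain and Rivi\`ere asserts that a sequence of horizontal $1/2$-harmonic maps on the line, with bounded energy and with half-Laplacians bounded in $L^1$, splits along a subsequence into a limit and finitely many bubbles. We give a short proof, which includes the regularity theory it needs. The complex derivative of the harmonic extension is shown to be bounded in the Hardy space, and the quantization then follows from an elementary interpolation inequality. No commutator estimate, Lorentz space or analysis of necks is used. An example shows that without the $L^1$ condition a horizontal $1/2$-harmonic map can be unbounded.
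\end{abstract}

\tableofcontents

\section{Introduction}

Horizontal $1/2$-harmonic maps were introduced by Da Lio and Rivi\`ere in \cite{DLR3}. One is given a $C^1$ field $P_T$ of orthogonal projections on $\R^m$ with bounded derivative, and one sets $P_N:=I-P_T$.

\begin{Definition}
A map $u\in\dot H^{1/2}(\R,\R^m)$ is {\bf horizontal $1/2$-harmonic} if
\begin{equation}\label{eq}
P_N(u)\,u'=0\quad\mbox{and}\quad P_T(u)\,(-\Delta)^{1/2}u=0\qquad\mbox{in }\mathcal D'(\R).
\end{equation}
\end{Definition}
The model case is that of the $1/2$-harmonic maps into a closed submanifold of \cite{DLR1,DLR2}, where $P_T$ projects onto the tangent spaces. These are the critical points of
\[
\En(u):=\int_\R|(-\Delta)^{1/4}u|^2\,dx .
\]
Our purpose is to give a simple proof of the main result of Da Lio, Laurain and Rivi\`ere \cite[Theorem 1.2]{DLLR}, in the following slightly stronger form.

\begin{Theorem}\label{main}
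Let $u_k$ be horizontal $1/2$-harmonic maps with
\begin{equation}\label{hyp}
\|u_k\|_{\dot H^{1/2}}\le C,\qquad\|(-\Delta)^{1/2}u_k\|_{L^1}\le C,\qquad\operatorname*{ess\,inf}_{\R}|u_k|\le C .
\end{equation}
Along a subsequence the following holds.
\begin{enumerate}
\item There are a horizontal $1/2$-harmonic map $u_\infty$ and a finite, possibly empty, set $Z=\{a_1,\dots,a_\ell\}$ such that $u_k\to u_\infty$ in $\dot W^{1/2,p}_{loc}(\R\setminus Z)$ for every $p\ge2$.
\item There are non-constant horizontal $1/2$-harmonic maps $\omega^1,\dots,\omega^N$, $N\ge0$, points $x_k^j\in\R$ and radii $r_k^j>0$ such that
\begin{equation}\label{quant}
(-\Delta)^{1/4}\Big(u_k-u_\infty-\sum_j\omega^j\big((x-x_k^j)/r_k^j\big)\Big)\to0\quad\mbox{in }L^2(\R)
\end{equation}
and $\En(u_k)\to\En(u_\infty)+\sum_j\En(\omega^j)$. For each $j$, either $r_k^j\to0$ and $x_k^j$ tends to a point of $Z$, or $|x_k^j|+r_k^j\to\infty$. If only the bubbles of the first kind are kept in the sum, (\ref{quant}) holds in $L^2_{loc}(\R)$.
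\end{enumerate}
\end{Theorem}

Some comments are in order.

{\bf 1.} The statement of \cite{DLLR} consists of part 1 and the last sentence of part 2. There the maps $u_k$ are taken in $H^{1/2}(\R)$, so the third bound in (\ref{hyp}) is automatic. The limit and the bubbles need not vanish at infinity. As in the abstract of \cite{DLLR}, they are understood in the homogeneous space, and they lie in $H^{1/2}(\R)$ up to additive constants (Remark \ref{infty}). If the third bound is dropped, our proof applies unchanged to $u_k-u_k(0)$ and the fields $P_T(\cdot+u_k(0))$, since it only uses their common Lipschitz constant. The limits then solve (\ref{eq}) for a limit of these fields.

{\bf 2.} For maps into spheres the theorem is due to Da Lio \cite{DL}; see also \cite{LP}. For general submanifolds, energy identities at a free boundary are proved by an analysis of necks in \cite{JLZ}. For a general field $P_T$ the only earlier proof we know is that of \cite{DLLR}. It combines three-term commutator estimates, the conservation laws of \cite{DLR3}, the small energy estimates of \cite{DL}, an expansion of $(-\Delta)^{1/4}u_k$ in the necks, a nonlocal Pohozaev identity and the inversion of two integral operators on Lorentz spaces. None of these is needed here.

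{\bf 3.} We prove the regularity of the solutions instead of quoting it. Section \ref{counter} exhibits an unbounded solution of (\ref{eq}) in $H^{1/2}(\R)$. Hence the regularity statement \cite[Theorem 1.1]{DLR3} requires an additional hypothesis, and we show that $(-\Delta)^{1/2}u\in L^1$ is a sufficient one.

\subsection{The strategy of the proof of Theorem \ref{main}}

We work with the holomorphic function $F=U_x-iU_y$, where $U$ is the harmonic extension of $u$ to the upper half-plane.

$\bullet$ The system (\ref{eq}) is a Riemann--Hilbert boundary condition for $F$. Where the energy is small we construct a bounded holomorphic frame in which $F$ is real on the boundary. Schwarz reflection then bounds $F$.

$\bullet$ A second reflection shows that $U$ is conformal, so that $|u'|=|(-\Delta)^{1/2}u|$. The $L^1$ hypothesis thus becomes a bound for $F$ in the Hardy space $\Ha$.

$\bullet$ We subtract bubbles from $F_k$ until the remainder $f_k$ satisfies $\sup y|f_k|\to0$. The inequality $\int|f|^2\le C\|f\|_{\Ha}\sup y|f|$ shows that no energy is left.

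\medskip
Several ideas are borrowed. Choosing a frame and correcting it by a $\db$-equation is H\'elein's scheme for harmonic maps \cite[Section 4.1]{Hel}, and the correction is a form of Carleman's similarity principle. In place of a Coulomb frame we use a complexified version of Kato's transport of projections \cite{Kato} along vertical lines, in the spirit of Tao's caloric gauge \cite{Tao}. The special role of the odd part of $u$ (Lemma \ref{odd}) was recognized in \cite{DLLR}, after \cite{LaR}. The conformality of $U$ is well known for regular solutions \cite{MS,DLR3}. The extraction of bubbles follows Brezis--Coron \cite{BC} and G\'erard \cite{Ge}, and the interpolation inequality plays the part of the $L^{2,1}$--$L^{2,\infty}$ duality of \cite{LiR}.

\subsection{Definitions and Notations}

We write $\HH=\{z=x+iy:y>0\}$, $Q_r=(-r,r)\times(0,r)$, $\p=\frac12(\p_x-i\p_y)$, $\db=\frac12(\p_x+i\p_y)$ and $\Lambda=(-\Delta)^{1/2}$. Discs are denoted by $D(z,r)$, and $v\cdot w=\sum v_jw_j$ is the bilinear product on $\C^m$. Convergence in $\dot W^{1/2,p}_{loc}$ means convergence of $(-\Delta)^{1/4}u_k$ in $L^p_{loc}$.

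Let $p_y(t)=y/(\pi(t^2+y^2))$. To $u\in\dot H^{1/2}$ we associate $U(x+iy)=p_y*u(x)$ and $F=U_x-iU_y$. The function $F$ is holomorphic, it tends to $u'+i\Lambda u$ in $\mathcal D'(\R)$ as $y\to0$, and
\[
\En(u)=\int_\HH|F|^2=\frac1{2\pi}\iint\frac{|u(x)-u(t)|^2}{|x-t|^2}\,dx\,dt .
\]
The matrices $S=P_T-P_N$ are symmetric involutions. Let $L\ge1$ be a Lipschitz constant of $S$. We set
\[
s=S\circ u,\qquad B(x+iy)=p_y*s(x),\qquad\mbox{so that}\quad\int_\HH|\nabla B|^2=\En(s)\le L^2\En(u).
\]

The system (\ref{eq}) means that $\langle u',P_N(u)\varphi\rangle=\langle\Lambda u,P_T(u)\varphi\rangle=0$ for $\varphi\in C_c^\infty(\R,\R^m)$, in the duality between $\dot H^{-1/2}$ and $\dot H^{1/2}$. By mollification this extends to all compactly supported $\varphi\in H^{1/2}\cap L^\infty$. When $u'$ and $\Lambda u$ are locally integrable the brackets are integrals, and (\ref{eq}) is equivalent to the same equations almost everywhere.

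The Hardy space $\Ha$ consists of the holomorphic $f:\HH\to\C^m$ with $\|f\|_{\Ha}:=\sup_{y>0}\int_\R|f(x+iy)|\,dx<\infty$. We use the following classical facts \cite[Chapter II]{Gar}.
\begin{itemize}
\item[(H)] If $f\in\Ha$, then $f(\cdot+iy)$ converges in $L^1(\R)$ as $y\to0$, and $f^*(x):=\sup_{y>0}|f(x+iy)|$ satisfies $\|f^*\|_{L^1}\le C\|f\|_{\Ha}$.
\end{itemize}

Section \ref{prelim} contains the $\eps$-regularity and Section \ref{hardy} the Hardy space estimates. Theorem \ref{main} is proved in Section \ref{cq}. Section \ref{counter} is independent of the proof.

\section{Preliminary results on the Riemann--Hilbert system}\label{prelim}

In this section $\eps\in(0,1)$ and $C$ depend only on $m$, $L$ and a bound $M$ for $\|\Lambda u\|_{L^1}$. The first two results do not use the equation.

\begin{Lemma}\label{odd}
If $u\in\dot H^{1/2}$ and $\|\Lambda u\|_{L^1}\le M$, then for every $x\in\R$
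\[
\int_0^\infty|B_x(x+iy)|\,dy\le\frac L\pi\int_0^\infty|u(x+t)-u(x-t)|\,\frac{dt}t\le\frac{LM}2 .
\]
\end{Lemma}
{\bf Proof of Lemma \ref{odd}.} Since $p_y'$ is odd,
\[
B_x(x+iy)=\int_0^\infty p_y'(t)\,\big(s(x-t)-s(x+t)\big)\,dt .
\]
As $\int_0^\infty|p_y'(t)|\,dy=1/(\pi t)$, the first inequality follows.

Next, $F(z)=\frac1\pi\int_\R\frac{\Lambda u(\tau)}{\tau-z}\,d\tau$, because both sides are holomorphic, have imaginary part $p_y*\Lambda u$, and vanish as $y\to\infty$. Integrate the real part from $x-t+iy$ to $x+t+iy$ and let $y\to0$. This gives, for a.e. $t>0$,
\[
|u(x+t)-u(x-t)|\le\frac1\pi\int_\R\left|\log\Big|\frac{x-\tau+t}{x-\tau-t}\Big|\right||\Lambda u(\tau)|\,d\tau .
\]
The second inequality follows, since $\int_0^\infty\big|\log|\frac{a+t}{a-t}|\big|\frac{dt}t=\frac{\pi^2}2$ for all $a\ne0$.\hfill$\Box$

\begin{Proposition}[Holomorphic frame]\label{frame}
There are $\eps$ and $C$ with the following property. If $u\in\dot H^{1/2}$, $\|\Lambda u\|_{L^1}\le M$ and $\int_{Q_2}|\nabla B|^2\le\eps$, then there is a holomorphic $\Psi\in W^{1,2}(Q_1,Gl_m(\C))$ such that
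\[
|\Psi|+|\Psi^{-1}|\le C\quad\mbox{in }Q_1,\qquad s\ov\Psi=\Psi\quad\mbox{on }(-1,1).
\]
\end{Proposition}
{\bf Proof of Proposition \ref{frame}.}

{\bf Step 1. Extension of $s$ by involutions.} Let $|x|\le1$ and $0<y\le1$. The value $B(z)$ is the mean of $B$ over the disc inscribed in the square $x+(-y,y)\times(0,2y)\subset Q_2$. The Poincar\'e and trace inequalities on this square give
\[
\frac1y\int_{x-y}^{x+y}|s(t)-B(z)|^2\,dt\le C\eps .
\]
So for small $\eps$ the symmetric matrix $B(z)$ is within $1/2$ of a symmetric involution. Therefore $\Sigma:=B(B^2)^{-1/2}$ is a symmetric involution which depends smoothly on $B$, and its trace on $(-1,1)$ is $s$. Put $A:=(\p\Sigma)\Sigma$. The chain rule and $\Delta B=0$ give
\begin{equation}\label{A}
|\Sigma_x|\le C|B_x|,\qquad|A|\le C|\nabla B|,\qquad|\db A|\le C|\nabla B|^2 .
\end{equation}
Since $\Sigma^2=I$, the first derivatives of $\Sigma$ anticommute with $\Sigma$.

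{\bf Step 2. A bounded frame.} Define $\Theta$ by solving the linear equation $d\Theta=A\Theta\,dz$, first along the top side of $Q_1$ and then down each vertical segment:
\[
\Theta(i)=\tfrac12(I+\Sigma(i))+\tfrac i2(I-\Sigma(i)),\qquad\Theta_x=A\Theta\ \mbox{ on }\{y=1\},\qquad\Theta_y=iA\Theta\ \mbox{ in }Q_1 .
\]
Because $\Sigma\ov A=-\db\Sigma$, along these segments we have
\[
d(\Sigma\ov\Theta)=(d\Sigma-\db\Sigma\,d\bar z)\,\ov\Theta=A\,(\Sigma\ov\Theta)\,dz .
\]
Thus $\Sigma\ov\Theta$ and $\Theta$ solve the same equation. They agree at $i$, so
\begin{equation}\label{real}
\Sigma\ov\Theta=\Theta\quad\mbox{in }Q_1 .
\end{equation}
The matrix $\Theta(i)$ is unitary, and $|A|\le C$ on the top side by the mean value inequality. So $\Theta^{\pm1}$ are bounded there. On the vertical segments,
\[
iA=\tfrac12\Sigma_y\Sigma+\tfrac i2\Sigma_x\Sigma ,
\]
and $\Sigma_y\Sigma$ is real and antisymmetric. Hence $\big|\p_y\log|\Theta v|\big|\le\frac12|\Sigma_x|$ for every $v\in\C^m\setminus\{0\}$. By (\ref{A}) and Lemma \ref{odd}, $|\Theta|+|\Theta^{-1}|\le C$ in $Q_1$.

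{\bf Step 3. The frame is almost holomorphic.} Let
\[
\Gamma:=\Theta^{-1}\db\Theta=\tfrac12\Theta^{-1}(\Theta_x-A\Theta).
\]
It vanishes on the top side. From $\Theta_y=iA\Theta$ we get $(\Theta_x-A\Theta)_y=iA(\Theta_x-A\Theta)+2i(\db A)\Theta$, that is, $\Gamma_y=i\Theta^{-1}(\db A)\Theta$. By (\ref{A}) and the mean value inequality,
\[
|\Gamma(z)|\le C\int_y^1|\nabla B(x+it)|^2\,dt\le C\int_y^1\frac{dt}{t^2}\int_{D(x+it,t/2)}|\nabla B|^2 .
\]
If $\zeta=\xi+i\eta\in D(x+it,t/2)$ and $t\ge y$, then $2\eta/3<t<2\eta$ and $|z-\xi|<3\eta$. Fubini's theorem therefore yields
\[
|\Gamma(z)|\le C\int_{Q_2}|\nabla B(\zeta)|^2\;\eta^{-1}\mathbf 1_{D(\xi,3\eta)}(z)\,d\xi\,d\eta .
\]
Each function $\eta^{-1}\mathbf 1_{D(\xi,3\eta)}$ has $L^2$ norm $3\sqrt\pi$, and its integral against $|z-z_0|^{-1}$ is at most $6\pi$ for every $z_0$. Consequently
\begin{equation}\label{kato}
\|\Gamma\|_{L^2(Q_1)}+\sup_{z_0\in\C}\int_{Q_1}\frac{|\Gamma(z)|}{|z-z_0|}\,dx\,dy\le C\eps .
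\end{equation}
In particular $\Theta\in W^{1,2}(Q_1)$, and (\ref{real}) gives $s\ov\Theta=\Theta$ on $(-1,1)$.

{\bf Step 4. Correction.} For $f\in L^2(Q_1)$ consider the reflected Cauchy transform
\[
\mathcal Tf(z):=\frac1\pi\int_{Q_1}\Big(\frac{f(\zeta)}{z-\zeta}+\frac{\ov{f(\zeta)}}{z-\bar\zeta}\Big)\,d\xi\,d\eta .
\]
It belongs to $W^{1,2}_{loc}(\C)$, has real trace on $\R$, and solves $\db\mathcal Tf=f$ in $Q_1$. By (\ref{kato}), for small $\eps$ the real-linear map $Y\mapsto\mathcal T(\Gamma Y)$ has norm at most $1/3$ on $L^\infty(Q_1)$. So $Y=I-\mathcal T(\Gamma Y)$ has a solution with $\|Y-I\|_{L^\infty}\le1/2$. It lies in $W^{1,2}(Q_1)$, is real on $(-1,1)$, and satisfies $\db Y=-\Gamma Y$. Then $\Psi:=\Theta Y$ has all the required properties.\hfill$\Box$

\begin{Proposition}[$\eps$-regularity]\label{epsreg}
Let $u$ be horizontal $1/2$-harmonic with $\|\Lambda u\|_{L^1}\le M$. For $a\in\R$ and $r>0$,
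\begin{equation}\label{sup}
\int_{a+Q_{2r}}|\nabla B|^2\le\eps\qquad\Longrightarrow\qquad\sup_{a+Q_{r/2}}|F|\le\frac Cr\,\En(u)^{1/2}.
\end{equation}
In particular $\En(u)\ge\eps/L^2$ unless $u$ is constant.
\end{Proposition}
{\bf Proof of Proposition \ref{epsreg}.} Both $\En(u)$ and $\|\Lambda u\|_{L^1}$ are invariant under translations and dilations, so we may take $a=0$ and $r=1$.

Let $\Phi=\alpha+i\beta\in W^{1,2}\cap L^\infty(\HH,\C^m)$ have bounded support and satisfy $s\ov\Phi=\Phi$ on $\R$. This condition says that $\alpha=P_T(u)\alpha$ and $\beta=P_N(u)\beta$ on $\R$. By Green's formula and (\ref{eq}),
\begin{equation}\label{weak}
2\operatorname{Re}\int_\HH F\cdot\db\Phi=\int_\HH\big(\nabla U\cdot\nabla\alpha+U_y\cdot\beta_x-U_x\cdot\beta_y\big)=\langle\Lambda u,\alpha\rangle+\langle u',\beta\rangle=0 .
\end{equation}
Let $\Psi$ be the frame of Proposition \ref{frame}. Set $w:=\Psi^TF$ in $Q_1$, and extend $w$ to the square $(-1,1)^2$ by $w(\bar z)=\ov{w(z)}$. Given $\psi\in C_c^\infty((-1,1)^2,\C^m)$, the function $\phi(z):=\psi(z)+\ov{\psi(\bar z)}$ is real on $\R$. So $\Phi=\Psi\phi$ is admissible in (\ref{weak}), and
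\[
\operatorname{Re}\int_{(-1,1)^2}w\cdot\db\psi=\operatorname{Re}\int_{Q_1}w\cdot\db\phi=\operatorname{Re}\int_{Q_1}F\cdot\db(\Psi\phi)=0 .
\]
Using also $i\psi$, we see that $w$ is holomorphic in the whole square. The mean value inequality for $w$ and the bounds on $\Psi^{\pm1}$ give (\ref{sup}).

If $\En(u)<\eps/L^2$, then (\ref{sup}) applies for every $r$, and $r\to\infty$ gives $F=0$.\hfill$\Box$

\section{Conformality and Hardy space estimates}\label{hardy}

\begin{Proposition}\label{conf}
A horizontal $1/2$-harmonic map $u$ with $\Lambda u\in L^1$ is locally Lipschitz, and
\[
|u'|=|\Lambda u|\quad\mbox{a.e.},\qquad\|F\|_{\Ha}\le\sqrt2\,\|\Lambda u\|_{L^1}.
\]
\end{Proposition}
{\bf Proof of Proposition \ref{conf}.} For each $a\in\R$ the hypothesis of (\ref{sup}) holds when $r$ is small. So $F$ is locally bounded up to the real axis, and $u$ is locally Lipschitz. By Fatou's theorem $F$ has the boundary values $u'+i\Lambda u$ almost everywhere, and by (\ref{eq}) we have $u'\cdot\Lambda u=0$ almost everywhere.

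The holomorphic function $h:=F\cdot F$ is thus locally bounded, with real boundary values $|u'|^2-|\Lambda u|^2$. By Schwarz reflection it extends to an entire function. Since $\int_\C|h|\le2\En(u)<\infty$, the mean value property gives $h=0$. Hence $|u'|=|\Lambda u|\in L^1$, and the last bound follows from $F(\cdot+iy)=p_y*(u'+i\Lambda u)$.\hfill$\Box$

\begin{Lemma}\label{interp}
Every $f\in\Ha$ satisfies
\[
\int_\HH|f|^2\le C\,\|f\|_{\Ha}\;\sup_\HH y|f| .
\]
\end{Lemma}
{\bf Proof of Lemma \ref{interp}.} With $\delta:=\sup_\HH y|f|$,
\[
\int_0^\infty|f(x+iy)|^2\,dy\le\int_0^\infty\min\{f^*(x),\delta/y\}^2\,dy=2\delta f^*(x).
\]
Integrate in $x$ and use (H).\hfill$\Box$

\begin{Remark}\label{infty}
The transformation $F\mapsto z^{-2}F(-1/z)$ preserves $L^2(\HH)$, $\Ha$ and the pointwise form of (\ref{eq}). So Proposition \ref{conf} also applies to $u(-1/x)$. It gives $u(x)=u(\infty)+O(1/|x|)$, whence $u-u(\infty)\in H^{1/2}(\R)$. This is not used below.
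\end{Remark}

\section{Compactness and Quantization}\label{cq}

Let $\mathcal M$ be the set of horizontal $1/2$-harmonic maps for which $\En(u)$, $\|\Lambda u\|_{L^1}$ and $\|u\|_{L^\infty}$ are at most $M$. It is invariant under translations and dilations of $\R$. By Proposition \ref{conf} the oscillation of $u_k$ is at most $\|\Lambda u_k\|_{L^1}$. So a sequence satisfying (\ref{hyp}) lies in $\mathcal M$ for some $M$, which we fix.

\begin{Lemma}\label{compact}
For any sequence $u_k\in\mathcal M$ there are a subsequence, a map $u\in\mathcal M$ and a finite set $Z\subset\R$ such that
\begin{itemize}
\item[(i)] near each point of $\R\setminus Z$, the $F_k$ are uniformly bounded for large $k$;
\item[(ii)] $u_k\to u$ locally uniformly in $\R\setminus Z$, and $F_k\to F$ locally uniformly in $\HH$.
\end{itemize}
\end{Lemma}
{\bf Proof of Lemma \ref{compact}.} Along a subsequence, the measures $|\nabla B_k|^2\mathbf 1_\HH\,dx\,dy$ converge weakly to a finite measure $\mu$ on $\C$. The set $Z:=\{a\in\R:\mu(\{a\})\ge\eps\}$ is finite, and (\ref{sup}) gives (i). By the Arzel\`a--Ascoli theorem a further subsequence converges locally uniformly in $\R\setminus Z$ to a map $u$ with $|u|\le M$. Dominated convergence in the Poisson integral completes (ii).

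Fatou's lemma and Proposition \ref{conf} give $\En(u)\le M$ and $F\in\Ha$. By (H), the distributions $u'$ and $\Lambda u$ are $L^1$ functions on the whole line, and $\|\Lambda u\|_{L^1}\le M$ by lower semicontinuity. Locally in $\R\setminus Z$, the functions $u_k'$ and $\Lambda u_k$ converge weakly$^*$ in $L^\infty$ to $u'$ and $\Lambda u$, while $P_T(u_k)\to P_T(u)$ uniformly. So $u$ satisfies (\ref{eq}) almost everywhere, hence in $\mathcal D'(\R)$.\hfill$\Box$

\bigskip
{\bf Proof of Theorem \ref{main}.}

{\bf Step 1. Compactness.} Let $u_\infty$ and $Z$ be given by Lemma \ref{compact}, and put $v_k=u_k-u_\infty$. These maps are uniformly bounded on $\R$. Near a compact set $K\subset\R\setminus Z$ they are uniformly Lipschitz, and for $x\in K$
\[
(-\Delta)^{1/4}v_k(x)=c\int_\R\frac{v_k(x)-v_k(t)}{|x-t|^{3/2}}\,dt .
\]
The region $|x-t|<\rho$ contributes $O(\rho^{1/2})$, uniformly in $k$. The rest tends to $0$ uniformly on $K$, by (ii) and dominated convergence. This proves part 1.

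{\bf Step 2. Extraction of the bubbles.} Let $d$ be the hyperbolic distance of $\HH$. For a sequence $z_k^j=x_k^j+ir_k^j\in\HH$, Lemma \ref{compact} applied to $u_k(x_k^j+r_k^j\,\cdot)$ gives, along a subsequence, a limit $\omega^j\in\mathcal M$. Let $G^j$ be its holomorphic function and
\[
G_k^j(z):=\frac1{r_k^j}\,G^j\Big(\frac{z-x_k^j}{r_k^j}\Big).
\]
This rescaling preserves the norms of $L^2(\HH)$ and $\Ha$, and it carries $y|G^j|$ to $y|G^j_k|$ by a hyperbolic isometry sending $i$ to $z_k^j$. We have
\begin{align}
&\sup_{d(z,z_k^j)\le\rho}y\,|F_k-G_k^j|\to0\quad\mbox{as }k\to\infty,\mbox{ for every }\rho,\label{near}\\
&\sup_k\ \sup_{d(z,z_k^j)\ge\rho}y\,|G_k^j|\to0\quad\mbox{as }\rho\to\infty.\label{far}
\end{align}
The first is (ii). The second follows from $y^2|G^j(z)|^2\le\frac4\pi\int_{D(z,y/2)}|G^j|^2$ and $G^j\in L^2(\HH)$.

Start with $z_k^0=i$ and $\omega^0=u_\infty$. Suppose we have found $z_k^0,\dots,z_k^N$ whose mutual distances tend to infinity, with $\omega^1,\dots,\omega^N$ non-constant. Hyperbolic balls of fixed radius around these points are eventually disjoint, so (\ref{near}) gives $\sum_j\En(\omega^j)\le M$. By Proposition \ref{epsreg}, $N\le ML^2/\eps$. Set
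\[
f_k:=F_k-\sum_{j=0}^NG_k^j .
\]
Assume that $\sup_\HH y|f_k|$ does not tend to $0$. Along a subsequence there are then points $z_k=x_k+ir_k$ with $r_k|f_k(z_k)|\ge\delta>0$. If $d(z_k,z_k^j)$ stayed bounded along a subsequence for some $j$, then (\ref{near}) for this index and (\ref{far}) for the others would give $r_k|f_k(z_k)|\to0$. So $d(z_k,z_k^j)\to\infty$ for all $j$, and (\ref{far}) gives $r_k|F_k(z_k)|\ge\delta/2$ for large $k$. Taking $z_k^{N+1}=z_k$, we obtain $|G^{N+1}(i)|\ge\delta/2$, so $\omega^{N+1}$ is non-constant.

As $N$ is bounded, the process stops, and then $\sup_\HH y|f_k|\to0$.

{\bf Step 3. Quantization.} By Proposition \ref{conf}, $\|f_k\|_{\Ha}\le(N+2)\sqrt2\,M$. Lemma \ref{interp} gives
\[
\En\Big(u_k-u_\infty-\sum_{j=1}^N\omega^j\big((\cdot-x_k^j)/r_k^j\big)\Big)=\int_\HH|f_k|^2\to0,
\]
which is (\ref{quant}). Up to an arbitrarily small error in $L^2$, the $G_k^j$ are supported in disjoint hyperbolic balls. So they are asymptotically orthogonal, and the energy identity follows.

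Finally let $j\ge1$. Since $d(z_k^j,i)\to\infty$, we may assume that $z_k^j\to a\in\R$ or $|z_k^j|\to\infty$. In the first case $r_k^j\to0$, and $a\in Z$, for otherwise (i) would give $G^j=0$. In the second case, for every $R>0$,
\[
\int_{-R}^R\Big|(-\Delta)^{1/4}\big[\omega^j\big((\cdot-x_k^j)/r_k^j\big)\big]\Big|^2dx=\int_{(-R-x_k^j)/r_k^j}^{(R-x_k^j)/r_k^j}|(-\Delta)^{1/4}\omega^j|^2\,dx\to0,
\]
because along a subsequence the intervals on the right either shrink to length zero or escape to infinity. These bubbles can therefore be omitted in $L^2_{loc}(\R)$.\hfill$\Box$

\section{Counter-example}\label{counter}

It is asked in \cite{DLLR} whether $\|\Lambda u\|_{L^1}\le C\,\En(u)$ holds for all horizontal $1/2$-harmonic maps, as it does for maps into a closed submanifold. It does not, and the hypothesis $\Lambda u\in L^1$ cannot be removed from Proposition \ref{conf}.

\begin{Proposition}\label{cusp}
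There are a smooth field $P_T$ on $\R^2$ with bounded derivative and an unbounded horizontal $1/2$-harmonic map $u\in H^{1/2}(\R,\R^2)$ with $\Lambda u\notin L^1$.
\end{Proposition}
{\bf Proof of Proposition \ref{cusp}.} Identify $\R^2$ with $\C$, and let $P_T(p,q)$ be the orthogonal projection onto the line spanned by $(1,-\sin q\,\tanh p)$. The region
\[
\Omega=\{(p,q):0<q<2\arctan(1/\cosh p)\}
\]
is simply connected, has finite area, and is bounded by two analytic integral curves of this line field. Let $U:\HH\to\Omega$ be a conformal map with $U(\infty)=0\in\p\Omega$. It extends analytically across $\R\cup\{\infty\}$, except at two real points $b_\pm$ corresponding to the two ends of $\Omega$. Since $\int_\HH|\nabla U|^2=2|\Omega|$, its trace $u$ lies in $\dot H^{1/2}$ and has harmonic extension $U$. Since $u=O(1/|x|)$ at infinity, $u\in H^{1/2}$.

Away from $b_\pm$, the vector $u'$ is tangent to the line field and $\Lambda u=-U_y=-iu'$ is normal to it. So (\ref{eq}) holds in $\R\setminus\{b_\pm\}$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and set $\chi_n(x)=\prod_\pm\big(1-\chi(n(x-b_\pm))\big)$. These functions are bounded in $L^\infty\cap\dot H^{1/2}$ and tend to $1$ almost everywhere. For a test function $\varphi$ we thus have $P_T(u)\chi_n\varphi\rightharpoonup P_T(u)\varphi$ in $H^{1/2}$, and likewise for $P_N$. Hence (\ref{eq}) holds in $\mathcal D'(\R)$. The map $u$ parametrizes $\p\Omega$, which is unbounded and has infinite length, so $\int|\Lambda u|=\int|u'|=\infty$.\hfill$\Box$

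\end{document}
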